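\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\LimInfAvg}{\mathsf{LimInfAvg}}
\newcommand{\LimSupAvg}{\mathsf{LimSupAvg}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\type}[1]{\langle #1\rangle}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\dfc}{\mathsf{def}}
\newcommand{\imb}{\mathsf{imb}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\In}{\mathit{In}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{\mathbf{u}}
\newcommand{\dn}{\mathbf{v}}

\title{A Dichotomy for Mean-Payoff Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A mean-payoff automaton values an infinite word by the long-run average weight
of its best runs. Under pointwise max, min, sum and complement, the
deterministic automata generate the mean-payoff automaton expressions, for
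which language inclusion is decidable. If all nondeterministic automata are
admitted as generators, inclusion is undecidable. This leaves open which
nondeterministic automata can be admitted safely.

We prove a dichotomy. Expressions remain decidable when their automata are
given $\omega$-regular look-ahead, and \emph{every} nondeterministic automaton
that is not equivalent to such an expression causes undecidability: no
algorithm decides whether a given expression is included in a fixed number of
its copies. The copies are combined by pointwise sum for limit-superior
averages, and by parallel composition for limit-inferior averages. We also give
an algorithm that determines on which side of the dichotomy an automaton lies,
and that computes the equivalent expression when there is one.
\end{abstract}

\section{Introduction}

A quantitative language gives each infinite behavior of a system a real value,
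such as its long-run average cost~\cite{CDH}. An implementation refines a
specification if its value is never larger, so verification is an inclusion
problem $L_1\le L_2$. To write specifications in a modular way, one wants a
class of languages that is \emph{robust}, that is, closed under pointwise max,
min, sum and complement. To check them, one wants the class to be decidable.

For mean-payoff automata, two extreme cases are understood. Chatterjee, Doyen,
Edelsbrunner, Henzinger and Rannou~\cite{CDEHR} showed that the deterministic
automata generate a robust and decidable class, the \emph{mean-payoff automaton
expressions}. At the other extreme, inclusion is undecidable for
nondeterministic automata~\cite{DDGRT,CDEHR,HPPR}. However, the undecidability
proofs use automata built for the purpose of checking counter machines. They
say nothing about a particular automaton that one may wish to add to a
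specification language. Take the two-state automaton that cuts a word at the
letters~$\#$ and collects, in each piece, the larger of the numbers of $a$'s
and of $b$'s. Can it be added? How far can the class of expressions be extended
in this way?

In this paper we show that the only possible extension is by
\emph{look-ahead}, which lets the weight at a position depend on an
$\omega$-regular property of the future. Expressions with look-ahead are robust
and decidable, by a small adaptation of~\cite{CDEHR}. For an arbitrary
nondeterministic mean-payoff automaton $A$, we prove that
(a)~it is decidable whether $A$ is equivalent to a look-ahead expression;
(b)~if it is, then it is a maximum of look-ahead automata, which can be
computed; and
(c)~if it is not, then it is undecidable whether a given expression is included
in 40 copies of the fixed automaton~$A$.

For a $\LimSupAvg$-automaton, the copies in~(c) are combined by pointwise sum.
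Thus its language belongs to a decidable robust class (containing the
deterministic automata and closed under renaming of letters) if and only if it
is a look-ahead expression. For a $\LimInfAvg$-automaton our result needs one
more closure property, because the copies are combined by parallel composition.
Table~\ref{tab} summarizes the picture.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\,Automata added to the deterministic ones & \,Inclusion\, & \\
\hline
\,none & decidable & \cite{CDEHR} \\
\,all nondeterministic automata & \,undecidable\, & \cite{DDGRT,CDEHR} \\
\hline
\,all automata equivalent to look-ahead expressions & decidable & \,Theorem~\ref{thm:dichotomy}\, \\
\,any one other $\LimSupAvg$-automaton & undecidable & Theorem~\ref{thm:undec} \\
\,the parallel powers of any one other $\LimInfAvg$-automaton\, & undecidable & Theorem~\ref{thm:undec} \\
\hline
\end{tabular}
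\end{center}
\caption{Inclusion in the robust class generated by a set of mean-payoff
automata.\label{tab}}
\end{table}

The difficulty in~(c) is that we do not design the automaton. We know only that
it is not an expression, and we have to find a computing device inside it.

First, we split the runs into finitely many \emph{components}. A component is
\emph{tame} if it always has a run that is optimal, up to a constant, on all
factors at once. Otherwise it is \emph{wild}. The tame components define a
look-ahead expression. If this expression differs from $A$, then we can steer
the input so that one wild component determines the value.

Second, we prove that every wild component contains two nearly optimal runs
whose difference rises in equal steps to any desired height and then falls
back. Such a pair compares two numbers. Since a copy of $A$ cannot be stopped
while the others work, we also need control over timing. We show that either
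the difference can be held at its peak for a long time, or it moves at fixed
speeds. In both cases a few copies can test two intervals for equality, and
these tests suffice to check a counter machine. The longer proofs are in the
appendix.

\smallskip\noindent{\em Related works.}
The decision problems for expressions are PSPACE-complete~\cite{Velner}, and
mean-payoff conditions have been combined with temporal logic in~\cite{BCHK}.
On finite words, inclusion of max-plus automata is
undecidable~\cite{Krob,ABK}, and decidable classes are obtained from
finite-valued automata~\cite{FGR} and from expressions over unambiguous
automata~\cite{FMR}. These works study particular classes and do not show them
to be maximal. We take from~\cite{ABK,DDGRT} the idea of letting runs profit
from the errors in a simulated computation.

The closest technical work is the proof by Almagor, Arbel and Sheinvald that
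determinizability and unambiguizability are decidable for tropical automata on
finite words~\cite{AAS1,AAS2,AAS3}; the polynomially ambiguous case is due to
Kirsten and Lombardy~\cite{KL}. Our tameness is a variant of the bounded-gap
condition of~\cite{AAS3}. Our Lemma~\ref{lem:terms} is a counterpart of the
witness theorem of~\cite{AAS1}, and like it rests on nested iteration and on
zooming in on a factor with several separate runs. We give a separate proof,
because we need a different form of witness. The closest result in spirit is
Boolean: monadic second-order logic becomes undecidable when it is extended by
any non-$\omega$-regular language with a neutral letter~\cite{BKSZ}. Here we
have neither quantifiers nor a neutral letter.

\section{Expressions with Look-Ahead}\label{sec:defs}

\noindent{\bf Quantitative languages.}
A \emph{quantitative language} over a finite alphabet $\Sigma$ maps each word
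of $\Sigma^\omega$ to a real number. The order $\le$ and the operations max,
min, sum and \emph{complement} $L\mapsto -L$ are pointwise. A map
$h:\Gamma\to\Sigma$ acts on words letter by letter, and $L\circ h$ is called a
\emph{renaming} of $L$.

\smallskip\noindent{\bf Mean-payoff automata.}
A \emph{mean-payoff automaton} $A$ is a finite automaton with one initial
state, a rational weight on each transition, and at least one transition from
every state on every letter. It has no acceptance condition. If $S(t)$ is the
total weight of the first $t$ transitions of a run, then the value of the run
is $\liminf S(t)/t$ in a \emph{$\LimInfAvg$-automaton} and $\limsup S(t)/t$ in
a \emph{$\LimSupAvg$-automaton}. The value $L_A(w)$ is the supremum of the
values of the runs on $w$.

The \emph{parallel composition} of two automata of the same kind reads pairs of
letters, runs each automaton on its own coordinate, and adds the weights. We
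write $A^k$ for the parallel composition of $k$ copies of $A$. A word $w$ over
$\Sigma^k$ is a tuple $(w_1,\dots,w_k)$ of words, and we put
$L_A^{(k)}(w)=\sum_i L_A(w_i)$. This is a pointwise sum of renamings of $L_A$.

\smallskip\noindent{\bf Expressions and decision problems.}
Let $\A$ be a set of mean-payoff automata. An \emph{expression over $\A$} is
built by max, min, sum and complement from deterministic mean-payoff automata
and from renamings of members of $\A$. For empty $\A$ we get the expressions
of~\cite{CDEHR}, which we call \emph{plain}. Given a rational $\nu$,
\emph{emptiness} asks whether $L(w)\ge\nu$ for some $w$, and
\emph{universality} whether this holds for all $w$. \emph{Inclusion} and
\emph{equivalence} ask whether $L_1\le L_2$ and whether $L_1=L_2$. The
\emph{distance} is $\sup_w\abs{L_1(w)-L_2(w)}$.

\smallskip\noindent{\bf Look-ahead.}
A \emph{look-ahead automaton} is a B\"uchi automaton with rational weights such
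that every word has an accepting run, and all accepting runs on a word carry
the same sequence of weights. The value of the word is the $\LimInfAvg$ or the
$\LimSupAvg$ of that sequence. A \emph{look-ahead expression} is built from
look-ahead automata by the four operations. This class contains the plain
expressions and is closed under renaming.

\begin{example}
Let $L(w)=1$ if $w$ has finitely many $a$'s, and $L(w)=0$ otherwise. This
language is defined by a nondeterministic mean-payoff automaton but by no plain
expression~\cite{CDEHR}. A look-ahead automaton defines it by guessing the
value, emitting it at every step, and verifying the guess.
\end{example}

\begin{proposition}\label{prop:dec}
For look-ahead expressions, the four decision problems are decidable and the
distance is computable. It is also decidable whether $L_A\le L_E$, for a
mean-payoff automaton $A$ and a look-ahead expression $E$.
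\end{proposition}

\section{The Components of a Mean-Payoff Automaton}\label{sec:components}

From now on $A$ is a mean-payoff automaton with $n$ states. Scaling affects
none of our results, so we assume that the weights are integers in $[-W,W]$.

\smallskip\noindent{\bf Blocks and components.}
The \emph{type} $\type{u}$ of a nonempty word $u$ is the set of pairs $(p,q)$
such that $A$ has a path from $p$ to $q$ reading $u$. Types form a finite
semigroup, to which we add a new identity $1$ as the type of the empty word.
Fix an idempotent type $e\ne1$. The words of type $e$ are called \emph{blocks},
and a concatenation of blocks is a block. A \emph{component} is a maximal
nonempty set $c$ of states with $c\times c\subseteq e$. Since $e$ is
transitive, components are disjoint.

By Ramsey's theorem, every infinite word has, for some $e$, a
\emph{factorization} $w=w_0u_1u_2\cdots$ in which the $u_i$ are blocks and
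$w_0$ ends with a block. A component is \emph{reachable} if its states can be
reached by reading $w_0$. Let $V_c(w)$ be the supremum of the values of the
paths that read $u_1u_2\cdots$ and are in $c$ at the start of every $u_i$. At
these positions every run is eventually in a single component. That component
is reachable because $\type{w_0}e=\type{w_0}$. Hence
\begin{equation}\label{eq:max}
L_A(w)=\max\{V_c(w)\mid c\text{ is reachable}\}.
\end{equation}

\smallskip\noindent{\bf Walks and matrices.}
We record the position inside a block in a finite graph $\G$. Its vertices are
the pairs $(s,t)$ of types with $st=e$, where $(1,e)$ and $(e,1)$ are merged
into one vertex $o$. Whenever $s\type{\sigma}t=e$, there is an edge labelled
$\sigma$ from $(s,\type{\sigma}t)$ to $(s\type{\sigma},t)$. The graph is
strongly connected, and its nonempty closed walks at $o$ spell exactly the
blocks.

Given a component $c$, we attach to the vertex $(s,t)$ the states $p$ such that
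$(q,p)\in s$ and $(p,q')\in t$ for some $q,q'\in c$. The states attached to $o$
are those of $c$. A \emph{run on a walk} $x$ is a path of $A$ that reads the
label of $x$ and uses only attached states. It can be continued forwards and
backwards along any edges of $\G$.

Let $M_c(x)(p,q)$ be the largest weight of a run on $x$ from $p$ to $q$, or
$-\infty$ if there is none. Matrix products are max-plus products, so
$M_c(xy)=M_c(x)M_c(y)$. Let $\norm{x}_c$ be the largest entry of $M_c(x)$. For
a block $u$, the matrix $M_c(u)$ is indexed by $c$, depends only on the word
$u$, and has only finite entries. We drop the index $c$ when it is clear.

\smallskip\noindent{\bf Tame and wild components.}
A run on a walk is \emph{$K$-optimal} if its weight on every finite factor $y$
is at least $\norm{y}-K$. The \emph{level} $\lev(x)$ of a finite walk is the
least $K$ for which it has a $K$-optimal run. The component is \emph{tame} if
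the levels of all finite walks are bounded, and \emph{wild} otherwise. We also
use the \emph{defect} $\dfc(x,y)=\norm{x}+\norm{y}-\norm{xy}\ge0$.

\begin{example}\label{ex:wild}
Let $A$ have states $1$ and $2$, each with loops on $a$ and $b$, and let $\#$
lead from each state to each state. The $a$-loop at $1$ and the $b$-loop at $2$
have weight $1$, and all other weights are $0$. If $e$ is the full relation,
then $\{1,2\}$ is the only component. It is wild, since the factor $a^jb^j$ of
the block $\#a^jb^j\#$ has level~$j$.
\end{example}

\begin{lemma}\label{lem:level}
\begin{enumerate}
\item[(i)] Passing to a factor does not raise the level, and appending an edge
raises it by at most $2W$. A $K$-optimal run followed by a $K'$-optimal run is
$(K+K')$-optimal.
\item[(ii)] If $\lev(x)\le K$, then every run on $x$ of weight at least
$\norm{x}-D$ is $(D+3K)$-optimal.
\item[(iii)] If $\lev(x),\lev(y)\le K$, then
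$\dfc(x,y)/2\le\lev(xy)\le\dfc(x,y)+6K$.
\item[(iv)] A run with weights $k_1,k_2,\dots$ on a finite or infinite walk
$x_1x_2\cdots$ is $K$-optimal if and only if it has a \emph{certificate}: a
sequence of maps $\phi_t$ from the states attached at position $t$ to
$\{0,\dots,K\}$ such that, for all $t,p,q$,
$$\phi_t(q)\ \ge\ \phi_{t-1}(p)+M(x_t)(p,q)-k_t .$$
\end{enumerate}
\end{lemma}

Certificates are checked locally. Hence a look-ahead automaton can follow a
$K$-optimal run of a tame component, which gives the next lemma.

\begin{lemma}\label{lem:tame}
Given the tame components (for all $e$) and a bound on their levels, one can
compute a maximum $E_A$ of $n$ look-ahead automata with $L_{E_A}\le L_A$. If
$L_{E_A}(w)<L_A(w)$, then for some factorization of $w$ there is a reachable
wild component $c$ such that $V_c(w)>V_d(w)$ for all reachable tame
components~$d$.
\end{lemma}

A wild component may be hidden by other components on most words. But if it
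shows at all, then padding the input makes it dominate.

\begin{lemma}\label{lem:pad}
Suppose that $L_{E_A}\ne L_A$. Then there are an idempotent $e$, a word $w_0$,
a wild component $c$ reachable by $w_0$, and a finite nonempty set $\Phi$ of
blocks of equal length with the following property. For all blocks
$y_1,\dots,y_k$ of equal length, there are $K\ge3$ and a word $w$ over
$\Sigma^k$ such that:
\begin{itemize}
\item $w$ consists of $(w_0,\dots,w_0)$ followed by infinitely many words
$(y_1u_1^K,\dots,y_ku_k^K)$, with $u_1,\dots,u_k\in\Phi$ varying from one to
the next;
\item if $\ell$ is the common length of these words, then
$$L_{A^k}(w)\ \le\ \frac1\ell\,\min_{u_1,\dots,u_k\in\Phi}\ \sum_{i=1}^k\norm{y_iu_i^K}_c .$$
\end{itemize}
If $A$ is a $\LimSupAvg$-automaton, then the same bound holds for
$L_A^{(k)}(w)$.
\end{lemma}

\section{The Structure of Wild Components}\label{sec:wild}

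We fix a component $c$. In Section~\ref{sub:limits} we show that wildness
always has a finite witness. In Section~\ref{sub:tents} we turn a minimal
witness into a device for comparing numbers.

\subsection{Limit matrices}\label{sub:limits}

Matrices have entries in $\mathbb Z\cup\{-\infty\}$, and each comes with a
source and a target vertex in $\G$. We write $\bot$ for a matrix without finite
entries. A sequence of walks $x_k$ with common source and common target
\emph{tends to} $X\neq\bot$ if the levels of the $x_k$ are bounded and, for
some integers $z_k$, the \emph{normalized} matrices $M(x_k)-z_k$ converge
entrywise to $X$. We then call $X$ a \emph{limit}. As the entries are integers,
each finite entry of $X$ is attained exactly for large $k$.

Let $X$ have equal source and target, and view it as a weighted graph. If it
has no cycle, put $X^\sharp=\bot$. Otherwise let $\lambda$ be its largest cycle
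mean, and put
$$\widetilde X=X^{n!}-n!\,\lambda,\qquad X^\sharp=\lim_{k\to\infty}\widetilde X^{\,k}.$$
This limit exists and is computable, as is well known in max-plus
algebra~\cite{BCOQ}. Indeed, $\widetilde X$ has no positive cycle. A state on
one of its zero cycles lies on a simple cycle of $X$ of mean $\lambda$, so it
has a loop of weight $0$ in $\widetilde X$. The best weight of a path of length
$k$ through such a state is therefore constant for $k\ge2n$, while the weights
of the other paths tend to $-\infty$.

\begin{lemma}\label{lem:limits}
Let $x_k$ tend to $X$ and $y_k$ tend to $Y$.
\begin{enumerate}
\item[(i)] If $XY$ is defined, then $XY\ne\bot$ if and only if the levels of
the $x_ky_k$ are bounded. In that case $x_ky_k$ tends to $XY$.
\item[(ii)] If $X^\sharp$ is defined and is not $\bot$, then $x_k^{k\cdot n!}$
tends to $X^\sharp$.
\end{enumerate}
\end{lemma}

A high level could conceivably build up only over very many pieces of low
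level. The main combinatorial step shows that two pieces suffice.

\begin{lemma}\label{lem:two}
If $c$ is wild, then for some $K$ the walks $xy$ with $\lev(x),\lev(y)\le K$
have unbounded level.
\end{lemma}

A \emph{term} is built from edges of $\G$ by concatenation and by an iteration
$s\mapsto s^\sharp$. Sources and targets must match, and only closed terms are
iterated. The \emph{value} $[r]$ of a term is computed from the matrices of the
edges by products and $\sharp$. The walk $r(k)$ is obtained by repeating every
iterated subterm $k\cdot n!$ times. By Lemma~\ref{lem:limits} and induction,
\begin{equation}\label{eq:terms}
\text{if $[r]\ne\bot$, then $r(k)$ tends to $[r]$.}
\end{equation}

\begin{lemma}\label{lem:terms}
The component $c$ is wild if and only if some term has value $\bot$. It is
decidable whether $c$ is tame, and if so a bound on the levels can be computed.
\end{lemma}

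\subsection{Tents}\label{sub:tents}

Let $c$ be wild, fix a state $q\in c$, and let $g$ be the greatest common
divisor of the lengths of the blocks. A \emph{double run} is a pair of paths of
$A$ reading the same finite word. Its \emph{imbalance} $\imb$ is the weight of
the first path minus that of the second. A \emph{diamond} is a nonempty double
run whose two paths lead from $q$ to $q$. On a sequence of diamonds, $A$ can
take the heavier side of each. It then earns the average of the two sides, plus
$\abs{\imb}/2$ for each diamond.

The next two notions depend on positive integers $C$ and $p$. A diamond is
\emph{tight} if it reads a block $y$ and both its paths have weight at least
$\norm{y}-C$. In that case $\abs{\imb}\le C$. A \emph{tent} is a diamond that
is cut into the following pieces, in order: a foot, some \emph{up-steps}, a
\emph{crest}, some \emph{down-steps}, and another foot. Each up-step has
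imbalance $p$, each down-step has imbalance $-p$, and each prefix of each piece
has imbalance in $[-C,C]$. With their cuts marked, tents form a regular
language. A tent with $i$ up-steps and $j$ down-steps satisfies
\begin{equation}\label{eq:tent}
\abs{\imb-p(i-j)}\le 3C .
\end{equation}
In Example~\ref{ex:wild}, the words $\#a^ib^j\#$ carry tents, which are tight
when $i=j$. Every wild component behaves similarly.

\begin{lemma}[Tent Lemma]\label{lem:tent}
There are $C$ and $p$ such that every sufficiently large multiple of $g$ is the
length of a tight diamond, and the following holds. For every $N$ there are
double runs $\alpha,\up,\beta,\dn,\alpha'$ such that
$\alpha\,\up^i\beta\,\dn^j\alpha'$ is a tent, with these pieces, for all
$i,j\ge0$, and this tent is tight if $i=j\le N$. Moreover, one of two cases
holds.
\begin{description}
\item[Rigid case.] The five pieces do not depend on $N$.
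\item[Elastic case.] There is a positive multiple $\pi$ of $g$ such that, for
every $N$, the length of $\up$ is a multiple of $\pi$, and for every $l\ge0$
the statement remains true with $\beta$ replaced by a crest of length
$\abs{\beta}+l\pi$.
\end{description}
\end{lemma}

We also need diamonds to carry the padding of Lemma~\ref{lem:pad}. A block
connects any two states of $c$, so all blocks $y$ and $z$ satisfy
\begin{equation}\label{eq:idle}
M(zyz)(q,q)\ \ge\ \norm{y}-2W\abs{z}\ \ge\ \norm{zyz}-4W\abs{z}.
\end{equation}
The \emph{idle diamond} on a block consists of a heaviest path from $q$ to $q$,
taken twice. On $u^K$ with $K\ge3$, its paths are within $4W\abs{u}$ of
$\norm{u^K}$.

\section{Mean-Payoff Automata Are Expressions or Undecidable}\label{sec:main}

\paragraph{Recognizing expressions.}
The expression $E_A$ turns out to be the only candidate that has to be tried.

\begin{theorem}\label{thm:decide}
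It is decidable whether a mean-payoff automaton $A$ is equivalent to a
look-ahead expression. If it is, and $A$ has $n$ states, then one can compute
an equivalent maximum of $n$ look-ahead automata.
\end{theorem}

\begin{proof}
We compute $E_A$ by Lemmas~\ref{lem:terms} and~\ref{lem:tame}, and test
$L_A\le L_{E_A}$ by Proposition~\ref{prop:dec}. If the test succeeds, then
$L_A=L_{E_A}$. Suppose that it fails and that nevertheless $L_A=L_E$ for a
look-ahead expression $E$. Let $B$ be a B\"uchi automaton with vector weights
for the product of the automata in $E$, and let $s$ be its number of states.

Take $w_0$, $c$ and $\Phi$ from Lemma~\ref{lem:pad}, and let $H$ be large. Let
$y$ be the block read by the concatenation of the $s^2+1$ tight tents
$\alpha\up^i\beta\dn^i\alpha'$ with $i=H,2H,\dots,(s^2+1)H$.
Lemma~\ref{lem:pad} with $k=1$ gives a word $w$ made of factors $yu^K$. Fix an
accepting run of $B$ on $w$. In each factor there are two tents whose parts
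$\dn^i$ are read by $B$ from the same state to the same state. Exchange these
two parts in every factor, and call the resulting word $w'$. The transitions of
$B$ have only been permuted within factors of fixed length, so
$L_E(w')=L_E(w)$.

Cover each $u^K$ by its idle diamond. The average weights of the two sides of
the diamonds in a factor $yu^K$ add up to at least $\norm{yu^K}-O(1)$, where
the constant does not depend on $H$ or $K$. The exchange preserves this sum,
and by~\eqref{eq:tent} it creates a diamond with $\abs{\imb}\ge pH-3C$. For
large $H$, the run that takes the heavier sides thus earns at least
$\norm{yu^K}+1$ on each modified factor. By Lemma~\ref{lem:pad} we get
$L_A(w')>L_A(w)$, a contradiction.
\qed
\end{proof}

\paragraph{Undecidability.}
We now show that every other automaton can be made to compute.

\begin{theorem}\label{thm:undec}
Let $A$ be a fixed mean-payoff automaton that is not equivalent to a look-ahead
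expression. It is undecidable, given a plain expression $E$ over an alphabet
$\Gamma$ and a map $h:\Gamma\to\Sigma^{40}$, whether
$L_E\le L_{A^{40}}\circ h$. If $A$ is a $\LimSupAvg$-automaton, then it is also
undecidable whether $L_E\le L_A^{(40)}\circ h$.
\end{theorem}

We fix the data of Lemmas~\ref{lem:pad} and~\ref{lem:tent}, which depend only
on $A$. A \emph{two-counter machine} is a finite graph with distinct initial
and final vertices, whose edges are labelled $\mathit{inc}_j$, $\mathit{dec}_j$
or $\mathit{zero}_j$ for $j=1,2$. It \emph{halts} if there is a path from the
initial to the final vertex along which the counters, starting from $0$, stay
nonnegative, and $\mathit{zero}_j$ is taken only when counter $j$ is $0$.
Halting is undecidable~\cite{Minsky}. We construct $E$ so that the inclusions
hold if and only if a given machine does not halt.

\paragraph{Rounds.}
A letter of $\Gamma$ consists of 40 \emph{lanes} and of marks from a finite
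set. Each lane holds two transitions of $A$ on the same letter, and $h$ reads
off these 40 letters. A \emph{round} is a finite word in which every lane is a
concatenation of diamonds. Its marks delimit the round and the diamonds, and
describe the following structure.

The word consists of \emph{rows} $0,\dots,m$, with a nonempty \emph{pause}
before and after each row. Every pause contains one \emph{checkpoint}. The $m$
checkpoints between rows are labelled by edges of the machine, which form a
path from the initial to the final vertex. Each row consists of five adjacent,
possibly empty intervals $X_1,U,X_2,Y,R$. Some letters are \emph{ticks}, and
$\#I$ is the number of ticks in the interval $I$. If the edge after a row is
labelled $\mathit{zero}_j$, then $X_j$ is empty in that row.

To two consecutive rows, the second written with primes, we associate five
equations:
$$\#U=\#U',\qquad \#R=\#R',\qquad \#Y=\#Y'+\#R',$$
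and, for $j=1,2$, according to the label of the edge between the rows,
$$\#X_j+\#U=\#X_j'\ \ (\mathit{inc}_j),\qquad
\#X_j=\#X_j'+\#U'\ \ (\mathit{dec}_j),\qquad
\#X_j=\#X_j'\ \ (\text{otherwise}).$$
For rows $0$ and $1$, the third equation has $\#U$ in place of $\#Y$. Thus $U$
is the unit in which the counters $X_j$ are measured. The interval $R$ will be
a reward, and $Y$ keeps it below $1/m$ units.

The equations are not required to hold. Each of them has the form $\#I=\#J$ for
two intervals $I=[x,y]$ and $J=[y',z]$ with $y\le y'$, and the round must
contain a \emph{test} for it. The test lies between the checkpoint before the
first of the two rows and the checkpoint after the second. It uses four lanes,
reserved for that equation and for the parity of the row number. This accounts
for the $5\cdot2\cdot4$ lanes.

\smallskip\noindent{\em Tests in the elastic case.}
A test consists of two tents in different lanes. The up-steps of the first tile
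$I$, those of the second tile $J$, and each up-step contains exactly one tick.
The down-steps of the two tents occupy the same positions.

\smallskip\noindent{\em Tests in the rigid case.}
Every letter is a tick. A tent $\alpha\up^i\beta\dn^j\alpha'$ \emph{spans} a
triple of positions if the start of $\up^i$, the start of $\beta$ and the end
of $\dn^j$ are within distance $g+\abs{\up\beta\dn}+2$ of these three
positions. A test consists of three marked positions $t_1,t_2,t$ and of four
tents in different lanes, which span
$$(x,t_1,y),\qquad (y',t_2,z),\qquad (t_1,t,t_2),\qquad (x,t,z).$$
Let $\theta=\abs{\up}/\abs{\up\dn}$ and $f(s,s')=(1-\theta)s+\theta s'$. If a
tent with $i$ up-steps and $j$ down-steps spans $(s,s'',s')$, then
$s''-f(s,s')=\theta\abs{\dn}(i-j)+O(1)$. The four tents compare $I$ with $J$
because
\begin{equation}\label{eq:medial}
f\bigl(f(x,y),f(y',z)\bigr)-f(x,z)=\theta(1-\theta)\,(\#I-\#J).
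\end{equation}

In both cases, \eqref{eq:tent} shows that every test satisfies
\begin{equation}\label{eq:test}
\abs{\#I-\#J}=O\Bigl(1+\sum\abs{\imb}\Bigr),
\end{equation}
where the sum ranges over its tents and the constant depends only on $A$. All
conditions on rounds are expressible in monadic second-order logic. So the
rounds form a regular language, computable from the machine. We write $R_t$ for
the interval $R$ of row $t$, and similarly for the other intervals. The
\emph{bonus} of a round is the sum of $\abs{\imb}/2$ over all its diamonds.

\begin{lemma}\label{lem:sound}
There is $C_0\ge1$, depending only on $A$, such that if the machine does not
halt, then every round has bonus at least $\#R_0/C_0-m$.
\end{lemma}

\begin{proof}
Let $\eta$ be the sum of $\abs{\#I-\#J}$ over all equations of the round. Every
$\#U_t$ is within $\eta$ of $\#U_0$, and every $\#R_t$ is within $\eta$ of
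$\#R_0$. Summing the equations for $Y$ gives $m(\#R_0-\eta)\le\#U_0+\eta$.

Let $k_{j,t}$ be the number of increments minus the number of decrements of
counter $j$ before row $t$. In row $t$, the number $\#X_j$ is within
$(m+1)\eta$ of $k_{j,t}\cdot\#U_0$. Since the machine does not halt, there are
$j$ and $t$ such that either $k_{j,t}=-1$, or $k_{j,t}\ge1$ and $X_j$ is empty
in row $t$. In both cases $\#U_0\le(m+1)\eta$. Hence $\#R_0\le4\eta$, and we
conclude by applying~\eqref{eq:test} to the $5m$ tests.
\qed
\end{proof}

\begin{lemma}\label{lem:complete}
If the machine halts in $m$ steps, then for every $r\ge1$ there is a round with
$\#R_0=\#R_1=r$ that consists of $O(m)$ diamonds, all tight. The constant does
not depend on $r$.
\end{lemma}

\begin{proof}
Follow the halting path. Put $\#R_t=r$, $\#U_t=mr$ and $\#Y_t=(m-t)r$, and let
$\#X_j$ be $mr$ times the value of counter $j$. All equations then hold. We
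realize each test by tight tents that start at multiples of $g$.

In the elastic case, let $N$ bound the sides of all equations. An interval with
$i$ ticks gets length $i\abs{\up}$, with one tick in every $\abs{\up}$ letters.
Rows start at positions congruent to $\abs{\alpha}$ modulo $\pi$. In a test,
both tents have $\#I=\#J$ steps up and down. The second has the crest $\beta$.
The first has a crest that is longer by $z-y$, which is a multiple of $\pi$. So
their down-steps coincide.

In the rigid case, let $t_1,t_2,t$ be $f(x,y)$, $f(y',z)$ and $f(x,z)$, rounded
to integers. By~\eqref{eq:medial}, each of the four triples $(s,s'',s')$ has
$\abs{s''-f(s,s')}\le1$. It is spanned by the tent with
$\lfloor(s'-s)/\abs{\up\dn}\rfloor$ steps up and down, started at the multiple
of $g$ nearest to $s-\abs{\alpha}$.

In both cases, a test extends beyond its two rows by a bounded amount,
independent of the lengths of the pauses. Take long pauses, with the
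checkpoints in the middle, and make the total length a multiple of $g$. A tight
tent reads a block, so the gaps left in each lane are large multiples of $g$.
We fill each gap with one tight diamond.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}]
Fix a word $\bar w_0$ over $\Gamma$ with $h(\bar w_0)=(w_0,\dots,w_0)$. An
infinite word is \emph{legal} if each of its prefixes extends to $\bar w_0$
followed by a sequence of rounds. For a legal word we define the following
totals over the first $t$ letters, ignoring $\bar w_0$.
\begin{itemize}
\item $T(t)$ is half the weight of all transitions in all lanes, plus $1/C_0$
for each tick in an interval $R_0$, minus $1$ for each labelled checkpoint.
\item $\Delta_i(t)$, for $1\le i\le40$, is the imbalance of lane $i$.
\item $\Delta_0(t)$ is the number of ticks in intervals $R_0$ minus the number
in intervals $R_1$.
\end{itemize}
These are the total weights of deterministic automata. When a word is found to
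be illegal, the automaton for $T$ moves to a sink of weight $-40W$ and the
others move to a sink of weight $0$. The following is a plain expression:
$$L_E\ =\ \liminf\frac{T(t)}{t}\ -\ 2\sum_{i=0}^{40}
\max\Bigl(\limsup\frac{\Delta_i(t)}{t},\ \limsup\frac{-\Delta_i(t)}{t}\Bigr).$$
The $i$th maximum equals $\limsup\Delta_i^*(t)/t$, where
$\Delta_i^*(t)=\max_{s\le t}\abs{\Delta_i(s)}$.

Suppose that the machine does not halt. Illegal words have $L_E\le-40W$, so let
$w$ be legal. In each lane, consider a run of $A$ that reaches $q$ on $w_0$ and
then takes the heavier side of every diamond (and either side of a diamond thatnever ends). By Lemma~\ref{lem:sound}, the 40 runs together earn at least as
much as $T$ on each completed round. In the round that is current at time $t$,
the unfinished diamond of lane $i$ costs at most $\Delta_i^*(t)$ compared with
the average of its sides. Also, at most $2\Delta_0^*(t)$ ticks of its interval
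$R_0$ have been read. So the total weight of the runs at time $t$ is at least
$T(t)-2\sum_i\Delta_i^*(t)-O(1)$, and its $\LimInfAvg$ is at least $L_E(w)$.
This gives $L_E(w)\le L_{A^{40}}(h(w))$. As $\limsup$ is subadditive, it also
gives $L_E(w)\le L_A^{(40)}(h(w))$ in the $\LimSupAvg$ case.

Suppose that the machine halts. The lanes of the round of
Lemma~\ref{lem:complete} read blocks $y_1,\dots,y_{40}$, and we apply
Lemma~\ref{lem:pad} to them. We lift the resulting word to a legal word $w$ by
adding the idle diamonds on the $u_i^K$ to the last pause of each round. All
rounds of $w$ have length $\ell$. By tightness and~\eqref{eq:idle}, in each of
them $T$ grows by at least $\sum_i\norm{y_iu_i^K}+r/C_0-O(m)$, and every
$\Delta_i$ changes by $O(m)$. The constants do not depend on $r$ or $K$. Hence
$$L_E(w)\ \ge\ \frac1\ell\Bigl(\min_{u_1,\dots,u_{40}\in\Phi}\
\sum_i\norm{y_iu_i^K}\ +\ \frac r{C_0}-O(m)\Bigr).$$
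For large $r$ this exceeds the bound of Lemma~\ref{lem:pad}, so the inclusions
fail.
\qed
\end{proof}

\paragraph{The dichotomy.}
Together, the two theorems classify the robust classes.

\begin{theorem}\label{thm:dichotomy}
Let $\A$ be a set of mean-payoff automata whose $\LimInfAvg$ members, if any,
are closed under parallel composition.
(a)~If every member of $\A$ is equivalent to a look-ahead expression, then the
four decision problems are decidable for expressions over $\A$, and the
distance is computable.
(b)~Otherwise universality, inclusion and equivalence are undecidable for
expressions over $\A$.
\end{theorem}

\begin{proof}
Part~(a) follows from Theorem~\ref{thm:decide} and Proposition~\ref{prop:dec}.
In part~(b), inclusion is undecidable by Theorem~\ref{thm:undec}. Finally,
$L_1\le L_2$ is equivalent to $L_2-L_1\ge0$ and to $\min(L_1,L_2)=L_1$.
\qed
\end{proof}

\section{Conclusion and Future Works}

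Mean-payoff automaton expressions were introduced as one example of a robust
and decidable class. Under the closure assumption of
Theorem~\ref{thm:dichotomy}, their look-ahead version contains every such class
generated by nondeterministic mean-payoff automata, and membership of an
automaton in it is decidable.

We do not know whether parallel composition can be dispensed with for
$\LimInfAvg$-automata. Our proof needs it because separate copies may approach
their limits inferior at different times. We also leave open the complexity of
the problem in Theorem~\ref{thm:decide}, and whether alternating automata
satisfy a similar dichotomy.

\appendix

\section{Proofs of Sections~\ref{sec:defs} and~\ref{sec:components}}

\begin{proof}[of Proposition~\ref{prop:dec}]
We use the following result~\cite[Sections~3 and~4]{CDEHR}. In a strongly
connected graph with weights in $\mathbb Q^k$, the vectors of coordinatewise
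$\LimInfAvg$ values of the infinite paths form a polytope, for which rational
linear constraints can be computed.

By duality we may assume that all automata in $E$ are $\LimInfAvg$. Form their
product, as a B\"uchi automaton with vector weights. An accepting run
eventually stays in a reachable strongly connected component that contains an
accepting state. Conversely, an infinite path in such a component becomes
accepting if we insert bounded detours at the positions $2^j$, and this changes
no value. So the vectors of values of words form a computable finite union of
polytopes. By quantifier elimination in linear arithmetic, $L_E(\Sigma^\omega)$
is a computable finite union of rational intervals. Applied to $E$, or to the
difference of two expressions, this answers all the questions.

To decide $L_A\le L_E$, take the transitions of $A$ as a new alphabet, and let
$h$ map a transition to its letter. Let $D$ be the deterministic automaton that
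emits the weights of its input as long as it is a run of $A$, and afterwards a
lower bound of $L_E$. Then $L_A\le L_E$ if and only if $L_D\le L_E\circ h$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:level}]
Part~(i) holds because runs can be continued along any edge, and
$\norm{xy}\le\norm{x}+\norm{y}$.

For~(ii), let $x=x'yx''$. A $K$-optimal run shows that
$\norm{x}\ge\norm{x'}+\norm{y}+\norm{x''}-3K$. The given run earns at most
$\norm{x'}+\norm{x''}$ outside $y$, hence at least $\norm{y}-D-3K$ on $y$.

For~(iii), a $K'$-optimal run on $xy$ has weight at least
$\norm{x}+\norm{y}-2K'$. Conversely, a heaviest run on $xy$ falls short of
$\norm{x}$ and of $\norm{y}$ by amounts whose sum is $\dfc(x,y)$, and we
apply~(ii) and~(i).

For~(iv), summing the inequalities shows that no run gains more than $K$ over
the given one on any factor. Conversely, if this is so, let $\phi_t(q)$ be the
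largest such gain of a run that starts at any position $s\le t$ and is in $q$
at position $t$.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tame}]
Let $K$ be the bound. A factorization of $w$ determines an infinite walk from
$o$. By K\"onig's lemma, each tame component $d$ has a $K$-optimal run on this
walk. On every prefix, this run is at most $K$ lighter than any other, so its
value is $V_d(w)$.

Consider the relation between a word $w$ and the annotations that give a
factorization of $w$ together with a $K$-optimal run for each reachable tame
component. It is total, and it is $\omega$-regular by
Lemma~\ref{lem:level}(iv). By the uniformization theorem~\cite{Sie,Rab}, every
total letter-to-letter $\omega$-regular relation contains the graph of a
function that is effectively $\omega$-regular. Fix such a function. The $j$th
look-ahead automaton guesses the selected annotation and verifies it. It emits
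the weights of the run of the $j$th reachable tame component (and $0$ on
$w_0$), or the constant $-W-1$ if there are fewer than $j$ such components. The
claims follow from~\eqref{eq:max}.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:pad}]
Take a word $w^*$, a factorization with prefix $w_0$, and a wild component
$c^*$ as in Lemma~\ref{lem:tame}. All components below are reachable. For a
block $u$, let $\mu_d(u)$ be the largest cycle mean of $M_d(u)$, divided by
$\abs{u}$. As $M_d(u)$ has only finite entries, every entry of $M_d(u^j)$ is
$j\abs{u}\mu_d(u)+O(1)$. Hence, for fixed blocks $u,v$ and all $i,j\ge1$,
\begin{equation}\label{eq:mix}
\abs{v^iu^j}\,\mu_d(v^iu^j)=i\abs{v}\mu_d(v)+j\abs{u}\mu_d(u)+O(1).
\end{equation}
Call a finite nonempty set $\Phi$ of blocks \emph{admissible}, provided that it
is a singleton in the $\LimSupAvg$ case. Put
$\mu_d(\Phi)=\min_{u\in\Phi}\mu_d(u)$, and call the components that maximize
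this number the \emph{leaders} of $\Phi$.

\smallskip\noindent{\em Some admissible set has only wild leaders.}
This is clear if no component is tame. Otherwise choose $\nu_1<\nu_2$ strictly
between $V_{c^*}(w^*)$ and the largest $V_d(w^*)$ with $d$ tame. Let $x_t$ be
the prefix of length $t$ of the walk of $w^*$. For tame $d$, the value
$V_d(w^*)$ is the limit inferior, respectively superior, of $\norm{x_t}_d/t$.
For $c^*$ it is at most that limit. So for each tame $d$ there are infinitely
many $t$ with
$$\norm{x_t}_d<\nu_1t\qquad\text{and}\qquad\norm{x_t}_{c^*}>\nu_2t .$$
In the $\LimSupAvg$ case, the same $t$ serve for all tame $d$.

Extend $x_t$ to a block $u_t$ by a shortest walk to $o$ and then by a fixed
block. In every component $d$, a heaviest run on $x_t$ extends to a closed path
on $u_t$. Hence $\abs{u_t}\mu_d(u_t)=\norm{x_t}_d+O(1)$. We take one $u_t$,
with $t$ large, for each tame $d$, or a single one in the $\LimSupAvg$ case.
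For this set, $c^*$ is strictly ahead of all tame components.

\smallskip\noindent{\em Removing ties.}
Choose an admissible $\Phi$ with only wild leaders, and with as few leaders as
possible. Suppose that two leaders $d,d'$ satisfy $\mu_d(v)<\mu_{d'}(v)$ for
some block $v$. Fix a small $\varepsilon>0$. By~\eqref{eq:mix}, we can replace
each $u\in\Phi$ by a block $v^iu^j$ so that the vector $\mu(\Phi)$ becomes
arbitrarily close to $(1-\varepsilon)\mu(\Phi)+\varepsilon\mu(v)$. This creates
no new leader and removes $d$, a contradiction. So all leaders have the same
function $\mu_d$. Let $c$ be a leader. By taking powers, we make the blocks of
$\Phi$ equally long.

\smallskip\noindent{\em The word $w$.}
By~\eqref{eq:mix}, $\mu_d(y_iu^K)$ tends to $\mu_d(u)$ as $K$ grows. So for
large $K$, and for all $i$ and $d$,
$$\min_{u\in\Phi}\mu_d(y_iu^K)\ \le\ \min_{u\in\Phi}\mu_c(y_iu^K)
\ \le\ \frac1\ell\min_{u\in\Phi}\norm{y_iu^K}_c .$$
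List the tuples $(u_1,\dots,u_k)\in\Phi^k$ cyclically. After the prefix, let
the $j$th stretch of $w$ consist of $j!$ copies of the word
$(y_1u_1^K,\dots,y_ku_k^K)$ for the $j$th tuple.

In a run of $A^k$ on $w$, copy $i$ is eventually in some component $d_i$ at the
boundaries of these words. At the end of the $j$th stretch, the average weight
of the run is at most $\sum_i\mu_{d_i}(y_iu_i^K)+o(1)$. Its limit inferior is
thus at most $\sum_i\min_{u\in\Phi}\mu_{d_i}(y_iu^K)$, which proves the bound
in the $\LimInfAvg$ case. In the $\LimSupAvg$ case we have $\Phi=\{u\}$, and
$L_{A^k}(w)\le L_A^{(k)}(w)=\sum_i\max_d\mu_d(y_iu^K)$.
\qed
\end{proof}

\section{Proofs of Section~\ref{sec:wild}}

\begin{proof}[of Lemma~\ref{lem:limits}]
(i) The products of the normalized matrices converge to $XY$. So $XY\ne\bot$ if
and only if $\dfc(x_k,y_k)$ is bounded, and we apply
Lemma~\ref{lem:level}(iii).

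(ii) By~(i), the walks $x_k'=x_k^{n!}$ tend to $\widetilde X$. Let $P_k$ be
their normalized matrices and let $K$ bound their levels. Let $H\ge0$ bound the
entries of all powers of $\widetilde X$. For large $k$, the matrix $P_k$ agrees
with $\widetilde X$ on the finite entries of $\widetilde X$. Its other entries
are at most $-T_k$, where $H\le T_k\to\infty$. A path that uses $j\ge1$ of
those other entries has weight at most $(j+1)H-jT_k\le2H-T_k$. Hence $P_k^{k}$
converges to $X^\sharp$, and all entries of all powers of $P_k$ are at
most~$H$.

Choose a diagonal entry $0$ of $\widetilde X$, and repeat the corresponding run
on $x_k'$. On any number of whole copies of $x_k'$, this run is within $H$ of
the best weight. On each single copy it is $(H+3K)$-optimal by
Lemma~\ref{lem:level}(ii). So it is $(3H+6K)$-optimal.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:two}]
Suppose that $c$ is wild and that the conclusion fails. By induction:
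\begin{center}
$(*)$\quad a concatenation of boundedly many walks of bounded level has bounded
level.
\end{center}
By Lemma~\ref{lem:limits}, limits are then closed under products, and hence
also under $\sharp$. In particular, no product of limits is $\bot$. We shall
construct one that is.

\smallskip\noindent{\bf Truncations.}
A \emph{$(T,T')$-truncation} of a walk $x$ is a limit that is obtained from
$M(x)$ by changing some entries to $-\infty$, in such a way that all entries
$\ge\norm{x}-T$ are kept and all kept entries are $\ge\norm{x}-T'$.

For all $K$ and $T$ there is $T'$ such that every walk of level at most $K$ has
a $(T,T')$-truncation. Otherwise, let $x_k$ be a counterexample for $T'=k$.
Along a subsequence, the endpoints are constant and $M(x_k)-\norm{x_k}$
converges to a matrix $X$, which has an entry $0$. For large $k$, the limit
$X+\norm{x_k}$ is then a $(T,k)$-truncation of $x_k$, a contradiction.

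\smallskip\noindent{\bf Geodesics.}
Order the states. A run on a walk is a \emph{geodesic} if it is the
lexicographically least of the heaviest runs with its first and last state. The
restriction of a geodesic to a factor is a geodesic. So two geodesics that meet
at two positions coincide in between. Let $m$ be the largest number such that
the walks with $m$ pairwise disjoint geodesics have unbounded level. We have
$1\le m\le n$.

A \emph{frame} consists of a walk, $m$ disjoint geodesics
$\gamma_1,\dots,\gamma_m$ on it, and an interval $I$ of its positions. We
identify intervals with the corresponding factors. The \emph{$i$-gain} of a run
on an interval is its weight minus the weight of $\gamma_i$ there. Let
$a_i(t,q)$ be the largest $i$-gain of a run from the start of $\gamma_i$ to
state $q$ at position $t$. Let $b_i(t,q)$ be the largest $i$-gain of a run from
there to the end of $\gamma_i$. Both are $-\infty$ if there is no such run, and
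both vanish on $\gamma_i$. If a run from $(s,q)$ to $(t,q')$ has $i$-gain $G$,
then
\begin{equation}\label{eq:pot}
\begin{gathered}
a_i(t,q')\ge a_i(s,q)+G,\qquad b_i(s,q)\ge b_i(t,q')+G,\\
a_i(s,q)+G+b_i(t,q')\le0 .
\end{gathered}
\end{equation}

\smallskip\noindent{\bf A homogeneous frame.}
The $2m^2$ functions $t\mapsto a_i(t,\gamma_j(t))$ and
$t\mapsto b_i(t,\gamma_j(t))$ are the \emph{indicators} of a frame. We name
them in the same way in all frames. For a set $Z$ of names, a
\emph{$(Z,P)$-frame} is a frame with $\lev(I)\ge P$ in which all indicators in
$Z$ are $<-P$ throughout $I$. Choose a maximal $Z$ such that $(Z,P)$-frames
exist for all $P$; the empty set has this property. By the maximality of $m$
and $Z$, there is $K\ge1$ such that no walk of level $\ge K$ has $m+1$ disjoint
geodesics, and no $(Z',K)$-frame exists for any $Z'\supsetneq Z$.

Take a $(Z,P)$-frame with $P$ very large. All constants below are independent
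of $P$. On every subinterval of $I$ of level $\ge K$, every geodesic meets some
$\gamma_j$, and every indicator outside $Z$ takes a value $\ge-K$.

Cut $I$ greedily into \emph{cells}, which are shortest intervals of level
$\ge K$. Group them into \emph{segments} of $2m+1$ cells. By
Lemma~\ref{lem:level}(i) and $(*)$, the segments and the leftover part of $I$
have level at most some $K_1$.

For each segment we fix two truncations. The \emph{coarse} one has $T=0$. By
Lemma~\ref{lem:level}(ii), its entries are weights of $D_0$-optimal geodesics,
for a constant $D_0$. With $\abs{\G}$ the number of vertices of $\G$, put
$$K_2=2K+3D_0,\quad H=2K+2(K_2+3K_1),\quad
\Theta=\abs{\G}\,n\,4^{nm},\quad K_3=\Theta\,(H+K_2).$$
The \emph{fine} truncation has $T=K_2+K_3$. Its entries are weights of
$D$-optimal geodesics, for a constant $D\ge D_0$. We may assume $P\ge K+2D$.
Define
$$\Out_i(t)=\{q\mid a_i(t,q)\ge-K-D\},\qquad
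\In_i(t)=\{q\mid b_i(t,q)\ge-K-D\}.$$

\smallskip\noindent{\em Claim 1.}
Let $\rho$ be a $D$-optimal geodesic on a segment $[s,t]$.
\begin{enumerate}
\item[(a)] For some $i$, it starts in $\In_i(s)$ and ends in $\Out_i(t)$.
\item[(b)] If it starts in $\Out_i(s)$, then $a_i\ge-K$ somewhere on $\rho$,
and it ends in $\Out_i(t)$.
\item[(c)] If it ends in $\In_i(t)$, then $b_i\ge-K$ somewhere on $\rho$, and
it starts in $\In_i(s)$.
\end{enumerate}

Every $i$-gain of $\rho$ on a subinterval is at least $-D$. Since $\rho$ meets
some $\gamma_i$, part~(a) follows from~\eqref{eq:pot}. In two of the $m+1$
odd-numbered cells, $\rho$ meets the same $\gamma_j$. So it follows $\gamma_j$
through a whole cell. If $\rho$ starts in $\Out_i(s)$, then
$a_i\ge-K-2D\ge-P$ all along $\rho$. The indicator $a_i(\cdot,\gamma_j(\cdot))$
is therefore not in $Z$, and it is $\ge-K$ somewhere in that cell.
By~\eqref{eq:pot}, $\rho$ ends in $\Out_i(t)$. This proves~(b), and~(c) is
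symmetric.

\smallskip\noindent{\bf Substitutes.}
Let $[s,t]$ be a union of consecutive segments. A \emph{substitute} for it is a
limit with the same source and target whose finite entries $(q,q')$ satisfy,
for all $j$,
$$q\in\Out_j(s)\Rightarrow q'\in\Out_j(t),\qquad
q'\in\In_j(t)\Rightarrow q\in\In_j(s).$$
It \emph{cuts} $i$ if it has no finite entry in $\Out_i(s)\times\In_i(t)$. By
Claim~1, both truncations of a segment are substitutes. A product of
substitutes for adjacent intervals is a substitute, and it cuts $i$ if one of
its factors does.

\smallskip\noindent{\em Claim 2.}
There is $K_4$ such that, for each $i$, every union $J$ of consecutive segments
with $\lev(J)\ge K_4$ has a substitute that cuts $i$.

It suffices to find one for a smaller union inside $J$. Call a segment of $J$
\emph{inner} if it is neither the first nor the last. The \emph{loss} of an
interval $x$ is $\norm{x}$ minus the weight of $\gamma_i$ on $x$.

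\smallskip\noindent{\em Case 1: some inner segment has loss $>K_2$.}
Multiply the coarse truncations of this segment and its two neighbors. A finite
entry from $\Out_i$ to $\In_i$ would give a run made of three $D_0$-optimal
geodesics. By Claim~1, the first has a point with $a_i\ge-K$ and the third has
a point with $b_i\ge-K$. Between these points the $i$-gain exceeds
$K_2-3D_0=2K$, contrary to~\eqref{eq:pot}. So the product cuts $i$.

\smallskip\noindent{\em Case 2: all inner segments have loss $\le K_2$.}
Then $\gamma_i$ is $(K_2+3K_1)$-optimal on each of them. If all unions of
consecutive inner segments had loss $\le K_3$, then $\gamma_i$ would be
$(K_3+2K_2+6K_1)$-optimal on the inner part of $J$. By $(*)$, this is
impossible when $K_4$ is large enough.

So take a minimal such union with loss $>K_3$, and a heaviest run $\rho$ on it.
Let $G_0=0,G_1,\dots,G_r$ be its accumulated $i$-gains at the segment
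boundaries, so that $G_r>K_3$. By minimality, $G_k\le K_3$ and
$G_r-G_k\le K_3$ for $0<k<r$. Hence $G_k>0$ for $k>0$, and
$$-K_3\ \le\ G_k-G_{k-1}\ \le\ K_2\qquad(1\le k\le r).$$
By the lower bound, the fine truncations keep all entries traversed by $\rho$.
Starting from the first boundary, move repeatedly to the next boundary at which
the gain has grown by more than $H$. It then grows by at most $H+K_2$ at each
move, so we visit at least $\Theta+1$ boundaries. Two of them, $s<t$, have the
same vertex of $\G$, the same state of $\rho$, and the same sets $\Out_j$ and
$\In_j$ for all $j$. As $H>K_2$, they are at least two segments apart.

Let $X$ be the product of the fine truncations on $[s,t]$, minus the weight of
$\gamma_i$ on $[s,t]$. It has a diagonal entry $>H$, so its largest cycle mean
exceeds $H$. On the other hand, consider the run behind a finite entry of $X$
from $\Out_i$ to $\In_i$. By Claim~1, it has a point with $a_i\ge-K$ in the
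first segment and a point with $b_i\ge-K$ in the last. Its $i$-gain is at most
$2K$ between these points, and at most $K_2+3K_1$ on either side. So the entry
is at most $H$.

A path in $X$ from $\Out_i$ to $\In_i$ stays in $\Out_i\cap\In_i$, because $X$
is a substitute with the same sets at both ends. Such a path has mean at most
$H$. Therefore $X^\sharp$ has no finite entry from $\Out_i$ to $\In_i$. It is a
substitute, since its finite entries are finite in powers of $X$. This proves
Claim~2.

\smallskip\noindent{\bf The contradiction.}
Group the segments greedily into shortest unions of level $\ge K_4$. By $(*)$,
these unions and the leftover part have bounded level. By $(*)$ again, there
are at least $m^2+m+1$ unions when $P$ is large. Among the first $m^2+m+1$,
call the first one and every $(m+1)$th after it a \emph{separator}. For each of
the $m+1$ separators, take the product of its coarse truncations. For the $m$
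unions between two successive separators, take substitutes that cut
$1,\dots,m$.

The product of all these limits is not $\bot$, so some path goes through it. By
Claim~1, it enters each separator in $\In_i$ and leaves it in $\Out_i$, for
some $i$. Two separators have the same $i$. Between them the path leads from
$\Out_i$ to $\In_i$ through a substitute that cuts $i$, which is impossible.
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:terms}]
If $c$ is tame, then by Lemma~\ref{lem:limits} limits are closed under products
and $\sharp$. So no term has value $\bot$.

For the converse we use Hashiguchi's theorem~\cite{Has}, in the form given
in~\cite{Kir}. A \emph{distance automaton} is a finite automaton with
nonnegative integer costs, and the cost of an accepted word is the least cost
of an accepting run. If these costs are unbounded, then there is an expression
$r$, built from letters by concatenation and iteration, with the following
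property. The words $r\langle k\rangle$, obtained by repeating every iterated
part $k$ times, are accepted for all $k\ge1$ and have unbounded costs.

Let $c$ be wild and take $K$ from Lemma~\ref{lem:two}. Consider the words
$x\$y$, where $xy$ is a walk and each of $x$ and $y$ is annotated with a
$K$-optimal run and its certificate. They form a regular language. A distance
automaton accepts this language while guessing a run on $xy$. For each
transition it pays the slack in the inequality of Lemma~\ref{lem:level}(iv).
The slacks on $x$ add up to $\norm{x}$ minus the weight of the guessed run, up
to an error of $2K$, and likewise on $y$. So the cost of the word is within
$4K$ of $\dfc(x,y)$.

By Lemmas~\ref{lem:two} and~\ref{lem:level}(iii), the costs are unbounded. Take
$r$ from Hashiguchi's theorem, and erase the annotations and the letter $\$$,
which lies outside all iterations. The result is a term, since
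$r\langle2\rangle$ gives a walk. By Lemma~\ref{lem:level}(iii), the walks
$r\langle k\rangle$ have unbounded level for $k$ in some residue class $j$
modulo $n!$. Replacing every $s^\sharp$ by $s^js^\sharp$ gives a term $r'$ such
that the walks $r'(k)$ have unbounded level. By~\eqref{eq:terms}, $[r']=\bot$.

To decide tameness, we search in parallel for a term of value $\bot$ and for a
$K$ such that all finite walks have level at most $K$. For a given $K$, the
latter is an inclusion of regular languages, by Lemma~\ref{lem:level}(iv).
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:tent}]
The lengths of blocks are closed under addition, so they include all large
multiples of $g$. By~\eqref{eq:idle} with a fixed block $z$, idle diamonds give
the first assertion as soon as $C\ge4W\abs{z}$.

\smallskip\noindent{\bf A minimal term.}
The \emph{rank} of a term lists, for each $d$, the number of its outermost
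iterated factors of nesting depth $d$. We compare ranks lexicographically,
starting from the largest depth. This order is well founded, and replacing an
outermost $s^\sharp$ by a power of $s$ lowers the rank. By
Lemma~\ref{lem:terms} there is a term $r$ of value $\bot$, and we take one of
least rank.

The matrix of an edge has a finite entry in every row and every column. So we
may delete edges at both ends of $r$, and $r$ does not consist of edges only.
Nor is $r$ a single factor $s^\sharp$, since then $s^n$ would have value $\bot$
and lower rank. Hence
$$r=s_1^\sharp\;t\;s_2^\sharp,$$
where $t$ may be empty (with the identity matrix as value). By minimality,
$[s_1]$ and $[s_2]$ have cycles. Put $U=\widetilde{[s_1]}$, $B=[t]$ and
$V=\widetilde{[s_2]}$. Again by minimality,
$$U^\sharp BV^\sharp=\bot,\qquad U^\sharp BV^n\ne\bot,\qquad
U^nBV^\sharp\ne\bot .$$

\smallskip\noindent{\bf Two tied paths.}
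Consider a simple cycle of $U$ and a simple cycle of $V$ such that the first
leads to the second through edges of $U$, one edge of $B$, and edges of $V$.
Let $\Pi$ be the finite set of the pairs $(x,y)$ of means of such cycles. Then
$x,y\le0$. By the last display, $(0,0)\notin\Pi$, while $\Pi$ has a point with
$x=0$ and a point with $y=0$. Thus the piecewise affine function
$\theta\mapsto\max_\Pi(\theta x+(1-\theta)y)$ vanishes at $0$ and $1$ and is
negative in between. So it has a rational breakpoint in $(0,1)$.

Hence there are positive integers $a,b$ and two points $(x,y)$ and $(x',y')$ of
$\Pi$, with $x>x'$, that both maximize $ax+by$. We take $a$ and $b$ to be
multiples of $n!$, and remain free to scale them. Put
$$p=a(x-x')=b(y'-y)>0 .$$
Decomposing paths into simple cycles shows that, for all $i\ge0$,
\begin{equation}\label{eq:upper}
\text{every entry of }\ U^{ai}\,(U^nBV^n)\,V^{bi}\ \text{ is at most }\
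i(ax+by)+O(1).
\end{equation}
For each of the two points, the matrix $U^nBV^n$ has a finite entry from its
$U$-cycle to its $V$-cycle, because shortest connections can be prolonged along
the cycles. Going around the cycles before and after this entry gives two paths
that attain the bound~\eqref{eq:upper} up to a constant. The first gains $p$
over the second in every $a$ steps of $U$, and loses $p$ in every $b$ steps
of~$V$.

\smallskip\noindent{\bf From paths to tents.}
Let $\hat t=s_1^{n\cdot n!}\,t\,s_2^{n\cdot n!}$. By~\eqref{eq:terms}, the
walks $s_1(k)^{n!}$, $\hat t(k)$ and $s_2(k)^{n!}$ tend to $U$, $U^nBV^n$ and
$V$. Given $N$, choose $k$ so large that the normalized matrices agree with
these limits on their finite entries, and that their other entries are too
small to be used by a heaviest run on
$$s_1(k)^{n!\,ai}\ \hat t(k)\ s_2(k)^{n!\,bi}\qquad(0\le i\le N).$$
Replace each entry on the two paths by a run of that normalized weight. This
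gives double runs $\up$ on $s_1(k)^{n!\,a}$, $\beta$ on $\hat t(k)$, and $\dn$
on $s_2(k)^{n!\,b}$. Both paths of $\up$ and of $\dn$ are closed, and
$\imb(\up)=p=-\imb(\dn)$.

By Lemma~\ref{lem:level}(i) and~(ii), the paths of these three pieces are
$K$-optimal for some $K$ independent of $N$. So all their prefixes have
imbalance in $[-K,K]$. By~\eqref{eq:upper}, for $i\le N$ both paths of
$\up^i\beta\dn^i$ are within a constant of the heaviest run, and this constant
too is independent of $N$.

The foot $\alpha$ reads a fixed block followed by a fixed walk from $o$ to the
source of $s_1$. Both paths can be continued backwards along that walk to
states of $c$, and then along the block to $q$. The foot $\alpha'$ is
symmetric. The feet do not depend on $N$, and the whole word is a block. This
proves the main assertion, for a suitable $C$.

\smallskip\noindent{\bf The two cases.}
If $\hat t$ contains no $\sharp$, then neither do $s_1$ and $s_2$. Nothing
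depends on $k$, and we are in the rigid case.

Otherwise, note that $s^\sharp$ and $s^{n!}s^\sharp$ have the same value up to
an additive constant. By such unfoldings we bring an innermost iteration of
$\hat t$ to the top level. So we may replace $\hat t$ by a term
$t_1\,z^\sharp\,t_2$, where $z$ is a nonempty closed walk. By
Lemma~\ref{lem:limits}, the walks $t_1(k)\,z^{k'\cdot n!}\,t_2(k)$ tend to
$U^nBV^n$ for every choice of exponents $k'\ge k$. The convergence and the
bound on the levels are therefore uniform in $k'$. For large $k$, each of these
walks can thus carry the crest, with the same constants. We put
$\pi=g\cdot n!\cdot\abs{z}$, and scale $a$ and $b$ so that $\pi$ divides $a$.
This is the elastic case.
\qed
\end{proof}

\end{document}
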